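\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\1}[1]{1\left\{#1\right\}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\smin}{s_{\min}}
\newcommand{\smax}{s_{\max}}
\newcommand{\nb}{n_{\mathrm b}}
\newcommand{\ns}{n_{\mathrm s}}
\newcommand{\Pb}{P_{\mathrm b}}
\newcommand{\Ssel}{S_{\mathrm{sel}}}
\newcommand{\Tsel}{T_{\mathrm{sel}}}
\newcommand{\Rsel}{R_{\mathrm{sel}}}
\newcommand{\Ttest}{T_{\mathrm{test}}}
\allowdisplaybreaks

\begin{document}
\title{The Optimal Second-Order Term of Variable-Length\\Feedback Coding Over Unknown Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
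\maketitle

\begin{abstract}
We determine the second-order term of variable-length feedback (VLF) coding over $K$ additive white Gaussian noise (AWGN) channels under an average power constraint. The noise variances are unknown points of a known interval, and the receiver picks the channel for each use. For this VLF-Bandit problem, Yavas (2026) proved an achievability bound in which the coefficient of $\log N$, where $N$ is the average decoding time, is the sum of a universal-decoding term and a channel-exploration term. The converse was left open. We remove the first term and prove that the second is optimal among consistent codes. If all channels are equally good, or if the best variance is the lower endpoint of the interval, no $\log N$ term remains. The optimal log-size of the codebook is then $\frac{NC}{1-\epsilon}-\bigl(C-\frac{1}{2(1+s)}\bigr)\log^*N+O(1)$, where $s$ and $C$ are the noise variance and the capacity of the best channel, $\epsilon$ is the error probability, and $\log^*$ is the iterated logarithm. A single scheme is optimal at every instance. The last converse also holds when the variances are known. It therefore gives the VLF fundamental limit of the ordinary AWGN channel up to an additive constant, and it shows that not knowing the variance of that channel costs a bounded number of nats.
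\end{abstract}

\section{Introduction}\label{sec:intro}

With noiseless feedback, a decoder can decide from its observations when to stop. Polyanskiy \emph{et al.}~\cite{ppv} show that this removes the square-root backoff from capacity of fixed-length codes. For a discrete memoryless channel (DMC) of capacity $C$, the largest size $M^*(N,\epsilon)$ of a variable-length feedback (VLF) code with average decoding time $N$ and error probability $\epsilon\in(0,1)$ satisfies
\begin{align}
 \frac{NC}{1-\epsilon}-\log N+O(1)\leq\log M^*(N,\epsilon)\leq\frac{NC}{1-\epsilon}+O(1).\label{eq:ppv}
\end{align}
This paper finds the true second-order term for Gaussian channels, with known or unknown noise variances.

\subsection{VLF Literature}

For DMCs whose largest divergence $C_1$ between two conditional output laws is finite, the second-order term is $-\frac{C}{C_1}\log N$. Yavas and Tan~\cite{yavastan} attain it with a variant of the confirmation scheme of Yamamoto and Itoh~\cite{yi}, and Yavas~\cite{yavasconv} proves the converse.

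For the additive white Gaussian noise (AWGN) channel with an average power constraint, Truong and Tan~\cite{truongtan} prove~\eqref{eq:ppv}, and~\cite{yavastan} reduces the coefficient of $\log N$. It is remarked in~\cite{yavas} that the Schalkwijk--Kailath (SK) scheme~\cite{sk} reaches $-O(\log\log N)$ when the variance is known. We know of no earlier converse for this channel whose second-order term is unbounded.

An average power constraint permits very large amplitudes on rare events. Kramer~\cite{kramer} and Zigangirov~\cite{zig} use them to obtain error probabilities that decay as iterated exponentials of a fixed blocklength. Gallager and Nakibo\u{g}lu~\cite{gn} show that, at rates below capacity, the optimal number of exponentials grows linearly in the blocklength. Our confirmation test is an instance of their mechanism.

\subsection{The VLF-Bandit Problem}

Yavas~\cite{yavas} introduced the VLF-Bandit problem, in which the receiver schedules $K$ AWGN channels of unknown variances while it decodes. Let $s_\star$ be the smallest variance and $C_\star$ the corresponding capacity. When the best channel is unique, the packetized SK scheme of~\cite[Th.~2]{yavas} achieves
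\begin{align}
 \log M\geq\frac{NC_\star}{1-\epsilon}-\left(\frac{1}{2(1+s_\star)^2}+\rho\right)\log N+o(\log N),\label{eq:yavas}
\end{align}
with $\rho$ given in~\eqref{eq:rho} below. The first term in parentheses pays for learning the SK gain, and $\rho$ pays for exploring the other channels. To our knowledge,~\eqref{eq:yavas} is the best bound available, also for $K=1$. Whether an exploration cost of order $\log N$ is necessary is the main open question of~\cite{yavas}.

\subsection{Multi-Armed Bandit Literature}

Lai and Robbins~\cite{lr} prove that a policy that does well at all instances must sample each inferior arm logarithmically often. We use the short divergence argument for this bound in Garivier \emph{et al.}~\cite{gms}. If the optimal mean is known, the regret can be bounded~\cite{bpr,gms}, and the same effect occurs here when the best variance is the smallest one allowed. Our selection rule estimates, verifies, and falls back on heavier sampling if the verification fails, as does the linear-bandit algorithm of Lattimore and Szepesv\'ari~\cite{ls}.

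\subsection{Contributions}

\begin{enumerate}
\item We remove the term $\frac{1}{2(1+s_\star)^2}$ from~\eqref{eq:yavas} (Theorem~\ref{thm:ach}). The result holds for every large $M$ and allows ties among the best channels. When no exploration is needed, the backoff falls to $\kappa_\star\log^*N+O(1)$, where $\kappa_\star=C_\star-\frac{1}{2(1+s_\star)}$.
\item We prove that the remaining coefficient $\rho$ is optimal (Theorem~\ref{thm:expl}), which answers the question in~\cite{yavas}. The $o(\log N)$ remainder of this converse cannot be sharpened.
\item We prove that every code, even one that knows the variances, backs off by at least $\kappa_\star\log^*N-O(1)$ (Theorem~\ref{thm:star}). This closes the gap in~\eqref{eq:ppv} for the AWGN channel.
\end{enumerate}

Two ingredients of the scheme come from~\cite{yavas}: exploration at reduced power with reuse of the saved energy, and the observation, made there for stop-feedback codes, that a random codebook avoids a logarithmic universal-decoding cost. We add a score whose variance estimate is applied in hindsight, a one-symbol report by which the transmitter shares what the noise samples show, and high-amplitude confirmation. The proof of Theorem~\ref{thm:star} follows the outline of~\cite{yavasconv}, which first shows that the terminal posterior is concentrated and then charges this concentration to the capacity deficit. The one-step bounds there require $C_1<\infty$, and Lemma~\ref{lem:step} is our replacement for them.

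\subsection{Paper Organization}

Sections~\ref{sec:notation} and~\ref{sec:problem} fix the notation and the model. Section~\ref{sec:scheme} gives the scheme, and Section~\ref{sec:main} the results. Achievability is proved in Section~\ref{sec:ach} and the converses in Section~\ref{sec:conv}, with two lemmas deferred to the appendices. Section~\ref{sec:conclusion} lists what remains open.

\section{Notation and Preliminaries}\label{sec:notation}

Logarithms are natural. We write $[n]=\{1,\dots,n\}$, $x^+=\max\{x,0\}$, and $x\wedge y=\min\{x,y\}$. The function $h$ is the binary entropy, $\phi_w$ is the $\mc N(0,w)$ density, and $C(x)=\frac12\log(1+x)$. Ties are resolved by the smallest index. The tower function and the iterated logarithm are
\begin{align}
 \tw(0)=1,\qquad\tw(i+1)=e^{\tw(i)},\qquad\log^*x=\min\{i\geq0\colon\tw(i)\geq x\}.
\end{align}

The divergence of $\mc N(0,x)$ from $\mc N(0,w)$ is
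\begin{align}
 d(x\|w)=\frac12\left(\frac xw-1-\log\frac xw\right)=\int_w^x\frac{x-y}{2y^2}\,dy\geq\frac{(x-w)^2}{4\max\{x,w\}^2}.\label{eq:d}
\end{align}
The integral also shows that
\begin{align}
 d(x\|w)\geq d(x\|w')+d(w'\|w),\qquad w\leq w'\leq x.\label{eq:super}
\end{align}
If $Z\sim\mc N(0,w)$ and $x\geq0$, then $\Prob{Z\geq x}\leq e^{-x^2/(2w)}$. If $\overline V$ is the average of $n$ independent copies of $Z^2$, the Chernoff bound reads
\begin{align}
 \Prob{\overline V\geq x}\leq e^{-nd(x\|w)}\quad(x\geq w),\qquad\Prob{\overline V\leq x}\leq e^{-nd(x\|w)}\quad(0<x\leq w).\label{eq:chernoff}
\end{align}

We use two classical results on stopping. By Ville's inequality, a non-negative martingale of mean one ever reaches $x>0$ with probability at most $1/x$. By Wald's identity and Lorden's overshoot bound~\cite[Th.~1]{lorden}, a random walk with i.i.d.\ increments $\xi_i$ of mean $\mu>0$, started at zero, first reaches $[b,\infty)$ at a time $\theta\geq0$ with
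\begin{align}
 \mu\,\E{\theta}\leq b^++\E{\xi_1^2}/\mu.\label{eq:lorden}
\end{align}

\section{Problem Formulation}\label{sec:problem}

\subsection{Channel Model and Code Definition}

We use the model of~\cite{yavas} and write $s_k$ for its noise variance $\sigma_k^2$. Fix $K\geq1$, $\epsilon\in(0,1)$, and $0<\smin<\smax<\infty$. An \emph{instance} is a vector $\bm s\in[\smin,\smax]^K$. If channel $A_t\in[K]$ is used at time $t$ with input $X_t$, the output is $Y_t=X_t+Z_t$, where $Z_t\sim\mc N(0,s_{A_t})$ given the past and the input.

\begin{definition}[VLF-Bandit code]
Let $W$ be uniform on $[M]$, and let $U$ be common randomness independent of $W$. A code specifies, without reference to the instance,
\begin{enumerate}
\item each selection $A_t$ as a function of $(U,A^{t-1},Y^{t-1})$;
\item each input $X_t$ as a function of $(U,W,A^t,Y^{t-1})$;
\item a stopping time $\tau\geq0$ of $\mc F_t=\sigma(U,A^t,Y^t)$ and an $\mc F_\tau$-measurable estimate $\widehat W$.
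\end{enumerate}
The code is \emph{feasible at $\bm s$} if, at that instance, $\E{\tau}<\infty$ and
\begin{align}
 \Prob{\widehat W\neq W}\leq\epsilon,\qquad\E{\sum_{t=1}^\tau X_t^2}\leq\E{\tau}.
\end{align}
It is \emph{admissible} if it is feasible at every instance.
\end{definition}

\subsection{Performance Metrics}

At a given instance, $N=\E{\tau}$ is the average decoding time, and $N_k(n)$ is the number of uses of channel $k$ up to time $n$. A code that always uses channel~1 pays nothing for exploration when that channel happens to be best. As in~\cite{lr}, a lower bound on the exploration cost must exclude such codes.

\begin{definition}[Consistency]\label{def:consistent}
A sequence of codes with $M\to\infty$ is \emph{consistent} if $\E{N_k(\tau)}=o((\log M)^\alpha)$ for every $\alpha>0$, every instance with a unique best channel, and every other channel $k$.
\end{definition}

When $N$ is of order $\log M$, as it is for every first-order-optimal sequence, this is the condition in the open question of~\cite{yavas}.

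\subsection{Instance-Dependent Quantities}

Let $s_\star=\min_ks_k$, $v_\star=1+s_\star$, and $C_\star=C(1/s_\star)$. Channel $k$ is \emph{best} if $s_k=s_\star$ and \emph{suboptimal} otherwise. Define
\begin{align}
 \kappa_\star&=C_\star-\frac1{2v_\star}=d(s_\star\|v_\star)>0,\\
 g_k&=\min_{P\geq0}\left\{C_\star+\frac{P-1}{2v_\star}-C\left(\frac P{s_k}\right)\right\},\label{eq:g}\\
 \rho&=\sum_{k\colon s_k>s_\star}\frac{g_k}{d(s_k\|s_\star)}.\label{eq:rho}
\end{align}
The minimum in~\eqref{eq:g} is attained at $P_k^\star=(v_\star-s_k)^+$. It is zero for a best channel and positive otherwise. We say that $\bm s$ \emph{requires exploration} if $\smin<s_\star<\max_ks_k$, and that it is \emph{exploration-free} otherwise. Every instance with $K=1$ is exploration-free.

\section{Coding Scheme}\label{sec:scheme}

A selection stage chooses a channel $J$, and a decoding stage finishes the transmission on it. Both stages send symbols of the same codeword.

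\subsection{Components}

The scheme has one free parameter $\zeta=\zeta_M\in[0,\frac12]$ with $\zeta_M\to0$; the reader may take $\zeta=0$. With $C_{\min}=C(1/\smax)$ and $C_{\max}=C(1/\smin)$, put
\begin{gather}
 L=\log M,\qquad\psi=\log L,\qquad r=\log^*L,\qquad\delta=\psi^{-1/4},\\
 \ell_1=\lceil\psi^{3/4}\rceil,\qquad\ell_2=\lceil\psi^2\rceil,\qquad\nb=\left\lceil\frac L{4C_{\max}}\right\rceil,\qquad\ns=\left\lceil\frac{8L}{C_{\min}}\right\rceil.
\end{gather}

The common randomness contains i.i.d.\ $\mc N(0,1)$ symbols $c_i(m)$, $i\geq1$, $m\in[M]$. The $i$th \emph{data use}, made at a power $P$ known to both terminals, has input $\sqrt P\,c_i(W)$. A \emph{block} is a run of $n$ data uses at one power $P$ on one channel. Its \emph{estimate} is the projection of $\frac1n\sum Y_t^2-P$ onto $[\smin,\smax]$. Under a postulated noise variance $u\in[\smin,\smax]$, a data use with output $y$ gives a candidate symbol $c$ the score
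\begin{align}
 \imath_{P,u}(c,y)=\log\frac{\phi_u(y-\sqrt Pc)}{\phi_{u+P}(y)}=C\left(\frac Pu\right)+\frac{y^2}{2(u+P)}-\frac{(y-\sqrt Pc)^2}{2u}.\label{eq:score}
\end{align}

\subsection{Selection Stage}

For $K=1$ this stage is empty and $J=1$. Otherwise it runs as follows.
\begin{enumerate}
\item \emph{Boundary search.} Cycle through the channels $\lceil\log_2\psi\rceil$ times. Each visit is a \emph{trial} of data uses at power one. It fails after its $n$th use if its own outputs satisfy $\sum_{i=1}^n(Y_i^2-1-\smin)>6(1+\smin)n^{3/4}$. It succeeds if it completes $\ell_2$ uses without failing. The first success selects its channel as $J$ and ends the stage.
\item \emph{Screening.} Send a block of $\ell_1$ uses at power one on each channel $k$, with estimate $\tilde s_k$. The \emph{contenders} are $\mc A=\{k\colon\tilde s_k\leq\min_j\tilde s_j+2\delta\}$.
\item \emph{Leader.} Send a block of $\ell_2$ uses at power one on each contender. Let $\check s$ be the smallest of these estimates and $J_0$ its channel.
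\item \emph{Verification.} For $k\notin\mc A$, put $u_k=\tilde s_k-2\delta$. If $u_k<\check s+\delta$ for some such $k$, go to Step~5. Otherwise send on each $k\notin\mc A$ a block with length and power
\begin{align}
 \nu_k=\left\lceil\frac{(1-\zeta)\psi}{d(u_k\|\check s)}\right\rceil,\qquad P_k=(1+\check s-u_k)^+.
\end{align}
The transmitter knows each noise sample $Z_t=Y_t-X_t$. It \emph{objects} if, for some $k\notin\mc A$, the average of $Z_t^2$ over this block is below $u_k$. In one \emph{flag use} of channel $J_0$, it sends $a_0=\sqrt{8\smax\psi}$ if it objects and $0$ otherwise. An output of at most $a_0/2$ selects $J=J_0$ and ends the stage.
\item \emph{Fallback.} Send $\ell_2$ zeros on each channel, estimate the variances as for a block at power zero, and select the channel with the smallest estimate.
\end{enumerate}
The saved energy is $\Omega=\sum_{k\notin\mc A}\nu_k(1-P_k)$ if the verification blocks are sent, and $\Omega=0$ otherwise. The flag is misread with conditional probability at most $e^{-a_0^2/(8\smax)}=1/L$.

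\subsection{Decoding Stage}

This stage uses only channel $J$. It opens with the \emph{main block}, which has $\nb$ uses at power
\begin{align}
 \Pb=1+\frac{\Omega+r-48\smax}{\nb}\label{eq:Pb}
\end{align}
and estimate $\hat s$. At most $\ns$ further data uses at power one follow. We postulate the variance $u_k$ for the verification block on channel $k$, and $\hat s$ for every other data use, including those made before $\hat s$ was computed. Let $S_n(m)$ be the total score of message $m$ over the selection stage, the main block, and the first $n\geq0$ further data uses.

A pair $(m,j)\in[M]\times\{1,2,\dots\}$ becomes \emph{due} at the first $n$ with $S_n(m)\geq L+j$. Before the next data use, the newly due pairs are tested in lexicographic order. A test has up to $r$ steps. At step $i$, the transmitter sends $0$ if $m=W$ and
\begin{align}
 a_i=4\sqrt{\smax\tw(i)}
\end{align}
otherwise. The first output above $a_i/2$ \emph{rejects} the pair and ends the test. If no step rejects, the decoder \emph{accepts}, stops, and outputs $m$. If all pairs due by $n=\ns$ are rejected, the transmitter sends $r$ zeros and the decoder outputs message~1. We call this a \emph{time-out}.

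Let $\bar\epsilon$ be the supremum over all instances of the error probability of this procedure. As in~\cite{ppv}, the code stops at time zero with probability $\epsilon-\bar\epsilon$, using the common randomness, and runs the procedure otherwise.

\section{Main Results}\label{sec:main}

\subsection{Achievability}

\begin{theorem}\label{thm:ach}
The scheme of Section~\ref{sec:scheme} is admissible for all sufficiently large $M$. At each instance that requires exploration, as $M\to\infty$,
\begin{align}
 \log M\geq\frac{NC_\star}{1-\epsilon}-(1-\zeta_M)\rho\log N-O\bigl((\log N)^{3/4}\bigr).\label{eq:ach1}
\end{align}
At each exploration-free instance,
\begin{align}
 \log M\geq\frac{NC_\star}{1-\epsilon}-\kappa_\star\log^*N-O(1).\label{eq:ach2}
\end{align}
The implied constants may depend on the instance.
\end{theorem}

The coefficient of $\log N$ is thus strictly better than in~\eqref{eq:yavas} at every instance. In the SK scheme, an error in the variance estimate perturbs the input power, and the early errors cannot be undone. A random codeword has the right power without any estimate, so the estimate can wait until it is accurate.

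\subsection{Converse Bounds}

\begin{theorem}\label{thm:expl}
Let $\bm s$ require exploration. Every consistent sequence of codes that are feasible at $\bm s$ satisfies, at $\bm s$,
\begin{align}
 \log M\leq\frac{NC_\star}{1-\epsilon}-\rho\log N+o(\log N).\label{eq:conv1}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:star}
For every instance $\bm s$ there is a constant $c$, depending only on $s_\star$ and $\epsilon$, such that every code that is feasible at $\bm s$ with $\E{\tau}\leq N$ satisfies
\begin{align}
 \log M\leq\frac{NC_\star}{1-\epsilon}-\kappa_\star\log^*N+c.\label{eq:conv2}
\end{align}
\end{theorem}

Our scheme is consistent, by Theorem~\ref{thm:ach} and~\eqref{eq:regret} below. Hence, the optimal backoff of consistent admissible codes is
\begin{align}
 \frac{NC_\star}{1-\epsilon}-\log M=\begin{cases}\rho\log N+o(\log N),&\bm s\text{ requires exploration},\\ \kappa_\star\log^*N+O(1),&\bm s\text{ is exploration-free},\end{cases}
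\end{align}
and one scheme attains it at all instances simultaneously. Since $\zeta_M$ in~\eqref{eq:ach1} may vanish arbitrarily slowly, the remainder in~\eqref{eq:conv1} cannot be replaced by any prescribed function that is $o(\log N)$.

Theorem~\ref{thm:star} does not assume consistency, so it covers codes designed for a known channel.

\begin{corollary}\label{cor:awgn}
For the AWGN channel with known noise variance $s$, unit average power, and capacity $C=C(1/s)$,
\begin{align}
 \log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}-\left(C-\frac1{2(1+s)}\right)\log^*N+O(1).\label{eq:awgn}
\end{align}
\end{corollary}

\begin{IEEEproof}
The upper bound is~\eqref{eq:conv2}. For the lower bound, use the scheme with $K=1$, any interval containing $s$, and $M=\lfloor\exp\{\frac{NC}{1-\epsilon}-\kappa_\star\log^*N-c'\}\rfloor$. If the constant $c'$ is large, then~\eqref{eq:final} below gives $\E{\tau}\leq N$ for all large $N$.
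\end{IEEEproof}

The coefficient in~\eqref{eq:awgn} has a simple meaning. Confirmation takes about $\log^*N$ silent uses. Each forgoes $C$ nats and frees one unit of energy, which is worth $\frac1{2(1+s)}$ nats elsewhere.

\subsection{Numerical Illustration}

For the interval $[0.5,2.5]$ used in~\cite{yavas}, the leading terms of the backoff are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Instance&Bound~\eqref{eq:yavas}&Optimal\\
\hline
$s_1=1$&$0.125\log N$&$0.097\log^*N$\\
$\bm s=(1,2)$&$0.754\log N$&$0.629\log N$\\
$\bm s=(0.5,2)$&$0.490\log N$&$0.216\log^*N$\\
\hline
\end{tabular}
\end{center}
The comparison is asymptotic. Our scheme searches the whole codebook and uses very large amplitudes, and we make no claim about short lengths.

\section{Proof of the Achievability Result}\label{sec:ach}

Until the last step, we condition on the event that the procedure is run. In Sections~\ref{sec:scores} to~\ref{sec:power}, all implied constants, and the meaning of ``large $M$,'' depend only on $K$, $\smin$, and $\smax$.

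For the analysis, give each pair $(m,j)$ its own $r$ standard Gaussian variables, which are scaled by $\sqrt{s_J}$ to form its test noises. The outcome of its test is then defined whether or not the test is run. We also continue the power-one data uses on channel $J$ forever, regardless of the tests. All data outputs, all selection decisions, and $\hat s$ are then functions of $W$, the codeword $c(W)$, and the noises outside the tests.

By~\eqref{eq:d}, $\nu_k\leq1+4\smax^2\psi/\delta^2\leq\ell_2$ for large $M$. On every path, therefore, Steps~2 to~5 take $O(\psi^2)$ uses, $\Omega=O(\psi^2)$, and the selection stage has length $\Tsel=O(\psi^3)$. In particular, $\Pb\to1$ uniformly.

\subsection{True-Message Score}\label{sec:scores}

On a channel of variance $s$, the score~\eqref{eq:score} of the transmitted symbol has mean
\begin{align}
 \mu_P(u,s)=C\left(\frac Pu\right)-\frac{P(s-u)}{2u(u+P)}.
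\end{align}
This is the tangent at $u$ of the map $s\mapsto C(P/s)$, whose second derivative lies in $[0,\frac1{2\smin^2}]$. Hence,
\begin{align}
 0\leq C\left(\frac Ps\right)-\mu_P(u,s)\leq\frac{(u-s)^2}{4\smin^2}.\label{eq:tangent}
\end{align}

Let $\Ssel(u)$ be the score of $W$ over the selection stage when $u$ is postulated in place of $\hat s$. Let $\Sigma$ be the sum of $1+Y_t^2+Z_t^2$ over the data uses of that stage. There are $O(\psi^3)$ terms, each of bounded second moment, so~\eqref{eq:score} gives
\begin{align}
 \E{\Sigma^2}=O(\psi^6),\qquad|\Ssel(u)|=O(\Sigma),\qquad|\Ssel(u)-\Ssel(u')|=O(\Sigma|u-u'|).\label{eq:Sigma}
\end{align}

\begin{lemma}[Initial score]\label{lem:initial}
Define $F$ by $S_0(W)=\nb C(\Pb/s_J)+\Ssel(\hat s)+F$. Then $\E{F}=O(1)$, and
\begin{align}
 \E{(\hat s-s_J)^2}=O(1/L),\qquad\E{(S_0(W)-L)^+}=O(1),\qquad\Prob{S_0(W)<-L}=O(1/L).
\end{align}
\end{lemma}

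\begin{IEEEproof}
Condition on the selection stage and write $n=\nb$, $P=\Pb$, and $s=s_J$. Over the main block, let $\xi_Y=\frac1n\sum Y_t^2-P-s$ and $\xi_Z=\frac1n\sum Z_t^2-s$. Both have mean zero and second moment $O(1/n)$. The first bound follows from $|\hat s-s|\leq|\xi_Y|$. Summing~\eqref{eq:score} gives
\begin{align}
 F=-n\left[C\left(\frac Ps\right)-\mu_P(\hat s,s)\right]+\frac{n\xi_Y}{2(\hat s+P)}-\frac{n\xi_Z}{2\hat s}.
\end{align}
By~\eqref{eq:tangent}, $F$ differs by $O(n\xi_Y^2+n\xi_Z^2)$ from the zero-mean variable $\frac{n\xi_Y}{2(s+P)}-\frac{n\xi_Z}{2s}$. Thus, $\E{F}=O(1)$. Since $|\hat s-s|$ is bounded, we also have $|F|=O(n|\xi_Y|+n|\xi_Z|)$, so $\E{F^2}=O(L)$.

Now remove the conditioning. By~\eqref{eq:Sigma}, $F'=F+\Ssel(\hat s)$ has second moment $O(L)$. For large $M$, $0\leq\nb C(\Pb/s_J)\leq L/2$. The last two bounds follow from $(F'-L/2)^+\leq F'^2/(2L)$ and Markov's inequality.
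\end{IEEEproof}

\subsection{Tests and Decoding Error}

Call a pair $(m,j)$ \emph{true} if $m=W$ and \emph{false} otherwise. Let $G$ be the smallest $j$ for which the test of $(W,j)$ would accept. Let $\Ttest$ count the uses spent in tests and in the $r$ zeros of a time-out.

\begin{lemma}[Tests]\label{lem:tests}
A false pair is accepted with probability at most $M^{-2}$. The tests have total expected energy at most $48\smax$. Moreover, $\E{G}\leq2$, $\Ttest\geq r$, and $\E{\Ttest}\leq r+3$.
\end{lemma}

\begin{IEEEproof}
Condition on $W$, $c(W)$, and the noises outside the tests. This fixes the output, power, and postulated variance of every data use, while the symbols $c_i(m)$, $m\neq W$, remain i.i.d.\ $\mc N(0,1)$. For $c\sim\mc N(0,1)$ and every $y$, the mean of $\exp\imath_{P,u}(c,y)$ is one. Thus, $e^{S_n(m)}$, $n\geq0$, is a martingale of mean one. By Ville's inequality, the expected number of false pairs that ever become due is at most $\sum_{j\geq1}Me^{-L-j}<1$.

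Whether a pair becomes due is independent of its own test variables. At step $i$, the output falls on the wrong side of $a_i/2$ with probability at most
\begin{align}
 q_i=e^{-a_i^2/(8\smax)}=\tw(i+1)^{-2},\qquad\text{where }\sum_{i\geq1}iq_i<\frac12.
\end{align}
A false pair is therefore accepted with probability at most $q_r=e^{-2\tw(r)}\leq M^{-2}$. Its test has expected length at most $1+\sum_iq_i\leq2$ and expected energy at most
\begin{align}
 a_1^2+\sum_{i\geq2}a_i^2q_{i-1}=16\smax\left(e+\sum_{i\geq2}\frac1{\tw(i)}\right)\leq48\smax.
\end{align}

Tests of true pairs use no energy. Given $J$, they are i.i.d., and each rejects with probability less than $\frac12$, so $\E{G}\leq2$. The tests of $(W,j)$ with $j<G$ have total expected length at most $\E{G}\sum_iiq_i\leq1$. Every run ends with an accepted test or a time-out, so $\Ttest\geq r$. At most $r$ uses belong to an accepted true test or a time-out, and the remaining ones have expected number at most $2+1$.
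\end{IEEEproof}

Let $\theta=\inf\{n\geq0\colon S_n(W)\geq L+G\}$. At most $\theta\wedge\ns$ further data uses are made, and a time-out requires $\theta>\ns$. Write $C_J=C(1/s_J)$.

\begin{lemma}[Crossing time]\label{lem:crossing}
We have $\Prob{\theta>\ns}=O(1/L)$ and $\E{C_J(\theta\wedge\ns)}\leq L-\E{S_0(W)}+O(1)$.
\end{lemma}

\begin{IEEEproof}
Condition on $G$ and on the transmission up to the end of the main block. The increments of $S_n(W)$ are then i.i.d.\ with mean $\mu=\mu_1(\hat s,s_J)$ and bounded second moment. By~\eqref{eq:tangent} and Lemma~\ref{lem:initial}, $C_J-\mu$ is non-negative and has mean $O(1/L)$. Hence, the event $\mc H=\{\mu\geq C_{\min}/2\}$ fails with probability $O(1/L)$.

On $\mc H$, the conditional mean of $S_{\ns}(W)-S_0(W)$ is at least $4L$, and its conditional variance is $O(L)$. It is therefore below $3L$ with probability $O(1/L)$. The events $\{G>L\}$ and $\{S_0(W)<-L\}$ also have probability $O(1/L)$. Outside all these events, $S_{\ns}(W)\geq2L\geq L+G$, which proves the first claim.

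On $\mc H$, inequality~\eqref{eq:lorden} bounds the conditional mean of $C_J(\theta\wedge\ns)$ by
\begin{align}
 (L+G-S_0(W))^++O(1)+\ns(C_J-\mu).
\end{align}
The last term has mean $O(1)$, and the complement of $\mc H$ contributes $O(\ns/L)=O(1)$. Finally, $(L+G-S_0(W))^+\leq L-S_0(W)+G+(S_0(W)-L)^+$, and Lemmas~\ref{lem:initial} and~\ref{lem:tests} give the second claim.
\end{IEEEproof}

An error requires the acceptance of a false pair or a time-out. Therefore,
\begin{align}
 \bar\epsilon=O(1/L).\label{eq:epsbar}
\end{align}

\subsection{Power Constraint}\label{sec:power}

The occurrence and the power of the $i$th data use are independent of $c_i(W)$. The expected energy of the data uses is thus the expected sum of their powers. By~\eqref{eq:Pb} and the definition of $\Omega$, this sum is the number of data uses plus $r-48\smax$. By Lemma~\ref{lem:tests}, the data uses and the tests together have expected energy at most the expected number of data uses plus $r$, and $r\leq\Ttest$.

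Only the flag remains. It has energy $8\smax\psi$ if the transmitter objects and zero otherwise. An objection is followed, with probability at least $\frac12$, by the $K\ell_2$ zeros of Step~5, and $K\ell_2/2\geq8\smax\psi$ for large $M$. The expected energy of the flag is therefore at most the expected length of Step~5. Adding the two bounds gives the power constraint at every instance.

\subsection{Channel Selection}

From here on, the instance is fixed and constants may depend on it. The net cost of the selection stage is
\begin{align}
 \Rsel=\E{C_\star\Tsel-\Ssel(s_\star)-\frac\Omega{2v_\star}}.
\end{align}

\begin{lemma}[Selection]\label{lem:selection}
At every instance, $\Prob{s_J\neq s_\star}=O(1/L)$. If the instance requires exploration, then $\Rsel\leq(1-\zeta)\rho\psi+O(\psi^{3/4})$. Otherwise, $\Rsel\leq O(1)$.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:selection}.
\end{IEEEproof}

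\subsection{Proof of Theorem~\ref{thm:ach}}

We have $\tau\leq\Tsel+\nb+\theta\wedge\ns+\Ttest$. Since $(\Omega+r)^2=o(\nb)$,
\begin{align}
 \nb C\left(\frac{\Pb}{s_J}\right)=\nb C_J+\frac{\Omega+r}{2(1+s_J)}+O(1).
\end{align}
Lemmas~\ref{lem:initial} and~\ref{lem:crossing} then give
\begin{align}
 \E{C_J(\nb+\theta\wedge\ns)}\leq L-\E{\Ssel(\hat s)}-\E{\frac{\Omega+r}{2(1+s_J)}}+O(1).
\end{align}
Here $\nb+\ns$ and $\Omega+r$ are $O(L)$, and $\Prob{s_J\neq s_\star}=O(1/L)$. We may thus replace $C_J$ by $C_\star$ and $1+s_J$ by $v_\star$ at a cost of $O(1)$. For the same reason, $\E{(\hat s-s_\star)^2}=O(1/L)$. By~\eqref{eq:Sigma} and the Cauchy--Schwarz inequality, replacing $\Ssel(\hat s)$ by $\Ssel(s_\star)$ costs $O(\psi^3/\sqrt L)$. Adding $C_\star\E{\Tsel}$ and $C_\star\E{\Ttest}\leq C_\star(r+3)$ yields
\begin{align}
 C_\star\E{\tau}\leq L+\kappa_\star r+\Rsel+O(1).
\end{align}

Now include the stop at time zero. For large $M$,~\eqref{eq:epsbar} gives $\bar\epsilon\leq\epsilon$, and the error probability is at most $(\epsilon-\bar\epsilon)+\bar\epsilon$ at every instance. Expected time and energy are both multiplied by $1-\epsilon+\bar\epsilon$, so the code is admissible. Since $\bar\epsilon L=O(1)$,
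\begin{align}
 \frac{NC_\star}{1-\epsilon}\leq L+\kappa_\star\log^*L+\Rsel+O(1).\label{eq:final}
\end{align}
Also $N\geq(1-\epsilon)\nb$, so $N$ is of order $L$. Hence, $\psi=\log N+O(1)$ and $\log^*L=\log^*N+O(1)$, and Lemma~\ref{lem:selection} completes the proof.\hfill\IEEEQED

\section{Proof of the Converse Results}\label{sec:conv}

\subsection{Supporting Lemma}

Fix a code that is feasible at $\bm s$, with $M\geq2$, $L=\log M$, and $N=\E{\tau}$. Let $\pi_t$ be the posterior of $W$ given $\mc F_t$. Put $\overline P_t=\E{X_t^2\mid\mc F_{t-1}}$, and let $I_t$ be the mutual information between $W$ and $Y_t$ under the conditional law given $\mc F_{t-1}$. Then $I_t\leq C(\overline P_t/s_{A_t})$ and $\E{\sum_{t\leq\tau}\overline P_t}\leq N$. The first bound below is the stopped Fano argument of~\cite{ppv}.

\begin{lemma}\label{lem:fano}
For every integer $n\geq1$,
\begin{align}
 \E{\sum_{t\leq\tau}I_t}&\geq(1-\epsilon)L-\log2,\label{eq:fano}\\
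 C_\star N&\geq(1-\epsilon)L-\log2+\sum_kg_k\E{N_k(\tau)},\label{eq:regret}\\
 \Prob{\tau>n}&\geq1-\epsilon-\frac1L\left[nC\left(\frac N{ns_\star}\right)+\log2\right].\label{eq:long}
\end{align}
\end{lemma}

\begin{IEEEproof}
The entropy $H(\pi_t)$ is bounded, and its conditional expected decrease at time $t$ is $I_t$. Optional stopping gives $\E{\sum_{t\leq\tau}I_t}=L-\E{H(\pi_\tau)}$, and Fano's inequality gives~\eqref{eq:fano}. By~\eqref{eq:g}, $I_t\leq C_\star+\frac{\overline P_t-1}{2v_\star}-g_{A_t}$. Summing this bound gives~\eqref{eq:regret}. The first argument, applied to $\tau\wedge n$, and the concavity of $C$ give
\begin{align}
 L\,\Prob{\tau\leq n,\widehat W=W}-\log2\leq\sum_{t=1}^n\E{C\left(\frac{\overline P_t\1{t\leq\tau}}{s_\star}\right)}\leq nC\left(\frac N{ns_\star}\right).
\end{align}
This implies~\eqref{eq:long}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:expl}}

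The bound~\eqref{eq:conv1} holds trivially for large $M$ whenever $N>2L/C_\star$, so assume that $N\leq2L/C_\star$. By~\eqref{eq:regret}, $N$ is then of order $L$, and it suffices to prove that each suboptimal channel $k$ satisfies
\begin{align}
 \liminf_{M\to\infty}\frac{\E{N_k(\tau)}}{\log L}\geq\frac{1-\epsilon}{d(s_k\|s_\star)}.\label{eq:count}
\end{align}
For this purpose, we may also assume that $\E{N_k(\tau)}\leq\log^2L$.

Fix $\alpha\in(0,\frac12)$ and $s'\in[\smin,s_\star)$. Let $\mathbb P'$ refer to the instance obtained by changing $s_k$ to $s'$, at which $k$ is the unique best channel. Put $n=\lceil L^{1-\alpha}\rceil$ and
\begin{align}
 \mc B=\{\tau>n,\ N_k(n)\leq n/2\}.
\end{align}
By~\eqref{eq:long} and Markov's inequality, $\Prob{\mc B}\geq1-\epsilon-o(1)$. On $\mc B$, the channels other than $k$ are used at least $n/2$ times. Consistency and Markov's inequality therefore give $\mathbb P'[\mc B]\leq L^{2\alpha-1}$ for large $M$.

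Given the message and the past, the next selection and input are the same at both instances. By the chain rule, the divergence between the two laws of $(U,W,A^{\tau\wedge n},Y^{\tau\wedge n})$ equals $\E{N_k(\tau\wedge n)}d(s_k\|s')$. These variables determine $\mc B$, so data processing gives
\begin{align}
 \E{N_k(\tau)}d(s_k\|s')\geq\Prob{\mc B}\log\frac1{\mathbb P'[\mc B]}-\log2\geq(1-\epsilon-o(1))(1-2\alpha)\log L.
\end{align}
Letting $M\to\infty$, then $\alpha\downarrow0$ and $s'\uparrow s_\star$, proves~\eqref{eq:count}.\hfill\IEEEQED

\subsection{The Cost of a Concentrated Posterior}

As observed in~\cite{yavas}, each channel can be simulated on a best one by adding noise taken from the common randomness. This preserves the error probability, the decoding time, and the energy. For Theorem~\ref{thm:star}, we may therefore take $K=1$. Write $s$, $v=1+s$, $C$, and $\kappa$ for $s_\star$, $v_\star$, $C_\star$, and $\kappa_\star$. Constants now depend only on $s$ and $\epsilon$.

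Consider one channel use. Let $W$ have a strictly positive distribution $\pi$ on $[M]$, and let $Y=x_W+Z$ for real numbers $x_1,\dots,x_M$ and independent noise $Z\sim\mc N(0,s)$. Let $p$ be the density of $Y$, let $\pi_Y$ be the posterior, and put $\overline P=\E{x_W^2}$ and $\beta(\pi)=1-\max_m\pi(m)$. The \emph{deficit} of the use is
\begin{align}
 D=\int p\log\frac p{\phi_v}=\kappa+\frac{\overline P}{2v}-I(W;Y).\label{eq:deficit}
\end{align}
The equality follows by writing $I(W;Y)$ as a difference of differential entropies.

The next lemma says that a use made under a concentrated posterior has deficit nearly $\kappa$, and that a use with bounded deficit rarely reduces $\beta$ by more than about one exponentiation.

\begin{lemma}[One-step bounds]\label{lem:step}
There are constants $b_0$ and $c_0$, depending only on $s$, for which the following hold with $\beta=\beta(\pi)$.
\begin{enumerate}
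\item $D\geq(1-\beta)\kappa-h(\beta)$.
\item If $b\geq b_0$ and $\beta\geq1/b$, then $\Prob{\beta(\pi_Y)<e^{-b^3}}\leq c_0D/b$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:step}.
\end{IEEEproof}

\begin{lemma}[Potential]\label{lem:potential}
There is a function $V\colon(0,1)\to[0,\infty)$, depending only on $s$ and vanishing on $[\frac12,1)$, such that $V(\beta)\geq\kappa\log^*(1/\beta)-O(1)$ and, for every use as above,
\begin{align}
 \E{V(\beta(\pi_Y))}\leq V(\beta(\pi))+D.\label{eq:drift}
\end{align}
\end{lemma}

\begin{IEEEproof}
Let $b_{i+1}=e^{b_i^3}$ for $i\geq1$, and let $\omega_i=\kappa c_0\sum_{j>i}1/b_j$ for $i\geq0$. Choose $b_1\geq\max\{b_0,2\}$ so large that $\omega_0\leq1$. Define weights in $[0,\kappa]$ by
\begin{align}
 w_1=0,\qquad w_{i+1}=(1-\omega_i)\left[\left(1-\frac1{b_i}\right)\kappa-h\left(\frac1{b_i}\right)\right]^+,\quad i\geq1.
\end{align}
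Let $\Lambda(\beta)$ be the number of $i\geq1$ with $\beta<1/b_i$, and put $V(\beta)=\sum_{i=1}^{\Lambda(\beta)}w_i$.

Suppose that $\Lambda(\beta(\pi))=i$. Part~1 of Lemma~\ref{lem:step} and $D\geq0$ give $w_{i+1}\leq(1-\omega_i)D$. For $j>i$, we have $\beta(\pi)\geq1/b_j$, so part~2 gives $\Prob{\Lambda(\beta(\pi_Y))\geq j+1}\leq c_0D/b_j$. The expected increase of $V$ is therefore at most
\begin{align}
 w_{i+1}+\kappa\sum_{j>i}\frac{c_0D}{b_j}\leq(1-\omega_i)D+\omega_iD=D.
\end{align}

The rapid growth of $b_i$ gives $\sum_i(\kappa-w_i)<\infty$, so $V\geq\kappa\Lambda-O(1)$. Choose $i_0$ with $4b_1^3\leq\tw(1+i_0)$. Since $4b_{i+1}^3\leq e^{4b_i^3}$, induction gives $4b_i^3\leq\tw(i+i_0)$ for all $i\geq1$. As $1/\beta\leq b_{\Lambda(\beta)+1}$, we obtain $\log^*(1/\beta)\leq\Lambda(\beta)+1+i_0$.
\end{IEEEproof}

\subsection{The Terminal Posterior}

A code may err with probability $\epsilon$, so we must still show that it ends with a concentrated posterior.

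\begin{lemma}\label{lem:terminal}
If $CN\leq(1-\epsilon)L+\sqrt L$, then $\Prob{\beta(\pi_\tau)<L^{-1/8}}\geq1-\epsilon-O(L^{-1/8})$.
\end{lemma}

\begin{IEEEproof}
Let $\Psi=\sum_{t\leq\tau}\log\frac{\phi_s(Z_t)}{\phi_v(Y_t)}$. Expanding the squares gives $\Psi=\Gamma+\Xi$, where
\begin{align}
 \Gamma=\sum_{t\leq\tau}\left(\kappa+\frac{X_t^2}{2v}\right),\qquad\Xi=\sum_{t\leq\tau}\left(\frac{X_tZ_t}v+\frac{1-Z_t^2/s}{2v}\right).
\end{align}
Here $\Gamma\geq\kappa\tau$ and $\E{\Gamma}\leq CN$. The terms of $\Xi$ are martingale differences in the filtration that includes $W$, with conditional variances $\frac{sX_t^2}{v^2}+\frac1{2v^2}\leq\frac{X_t^2}4+\frac12$. Hence, $\E{\Xi^2}\leq N$.

The variable $e^\Psi$ is the likelihood ratio at time $\tau$ against outputs that are i.i.d.\ $\mc N(0,v)$ and independent of $(U,W)$. Under that law, the decoder stops and is correct with probability at most $1/M$. Thus, $\E{e^{L-\Psi}\1{\widehat W=W}}\leq1$. Using $x\leq e^x$, we get $\E{\Psi\1{\widehat W=W}}\geq(1-\epsilon)L-1$, and so
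\begin{align}
 \kappa\,\E{\tau\1{\widehat W\neq W}}\leq\E{\Gamma}-\E{\Gamma\1{\widehat W=W}}\leq CN-(1-\epsilon)L+1+\sqrt N=O(\sqrt L).
\end{align}
Let $n=\lceil L^{3/4}\rceil$. Since $\beta(\pi_\tau)\leq\mathbb P[\widehat W\neq W\mid\mc F_\tau]$, Markov's inequality gives
\begin{align}
 \Prob{\tau>n,\ \beta(\pi_\tau)\geq L^{-1/8}}\leq L^{1/8}\,\Prob{\tau>n,\ \widehat W\neq W}=O(L^{-1/8}).
\end{align}
By~\eqref{eq:long}, $\Prob{\tau>n}\geq1-\epsilon-O(L^{-1/4}\log L)$, and the claim follows.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:star}}

We first show that
\begin{align}
 C\,\E{\tau}\geq(1-\epsilon)(L+\kappa\log^*L)-O(1).\label{eq:Lform}
\end{align}
We may assume that $L$ is large and that the hypothesis of Lemma~\ref{lem:terminal} holds, since otherwise there is nothing to prove. Let $D_t$ be the deficit of use $t$ given $\mc F_{t-1}$. Summing~\eqref{eq:deficit} and using~\eqref{eq:fano} gives
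\begin{align}
 C\,\E{\tau}\geq(1-\epsilon)L-\log2+\E{\sum_{t\leq\tau}D_t}.
\end{align}
Sum~\eqref{eq:drift} up to $\tau\wedge n$, use $V(\beta(\pi_0))=0$, and let $n\to\infty$ by Fatou's lemma. With Lemmas~\ref{lem:potential} and~\ref{lem:terminal}, this gives
\begin{align}
 \E{\sum_{t\leq\tau}D_t}\geq\E{V(\beta(\pi_\tau))}\geq\bigl(1-\epsilon-O(L^{-1/8})\bigr)\bigl(\kappa\log^*(L^{1/8})-O(1)\bigr).
\end{align}
For large $L$, $\log^*(L^{1/8})\geq\log^*L-1$, which proves~\eqref{eq:Lform}.

Now let $N\geq\E{\tau}$ be arbitrary. If $N\leq e^L$, then $\log^*N\leq\log^*L+1$, and~\eqref{eq:conv2} follows from~\eqref{eq:Lform}. Otherwise, $L<\log N$, and~\eqref{eq:conv2} holds because $\frac{NC}{1-\epsilon}-\kappa\log^*N-\log N$ is bounded below.\hfill\IEEEQED

\section{Conclusion}\label{sec:conclusion}

With full feedback and an average power constraint, the only logarithmic cost of unknown Gaussian channels is exploration, and its optimal coefficient is $\rho$. Without exploration, the backoff is $\kappa_\star\log^*N+O(1)$, whether or not the variances are known.

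Our scheme needs full feedback, so it does not improve the stop-feedback bound in~\cite[Th.~1]{yavas}. Both converses apply to stop-feedback codes, but they do not match that bound. It is also open whether a scheme as simple as the SK scheme can attain the optimal second-order term.

\appendices

\section{Proof of Lemma~\ref{lem:selection}}\label{app:selection}

The case $K=1$ is trivial, so let $K\geq2$. Below, $c>0$ denotes constants that depend on the instance. By~\eqref{eq:d} and~\eqref{eq:chernoff}, the estimate from a block of $n$ uses at power zero or one errs by more than $x\in(0,\smax]$ with probability at most $2e^{-cnx^2}$.

\subsection{Trials}

Suppose that $s_k>\smin$. For all large $n$, a trial on channel $k$ survives $n$ uses only if its average squared output is at most $1+\frac{s_k+\smin}2$. By~\eqref{eq:chernoff}, this has probability at most $e^{-cn}$. The trial therefore has expected length $O(1)$ and succeeds with probability at most $e^{-c\ell_2}$.

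Suppose that $s_k=\smin$. The terms $Y_i^2-1-\smin$ then have mean zero and variance $2(1+\smin)^2$. Kolmogorov's maximal inequality, applied to the ranges $2^j\leq n<2^{j+1}$, bounds the failure probability by
\begin{align}
 \sum_{j\geq0}\frac{2\cdot2^{j+1}}{36\cdot2^{3j/2}}<\frac12.\label{eq:trial}
\end{align}

\subsection{Selection Error}

We may assume that a suboptimal channel exists. Let $4\eta$ be the smallest positive value of $s_k-s_\star$. Let $\mc E$ be the event that no trial succeeds on a channel with $s_k>\smin$ and that every estimate formed in Steps~3 and~5 is within $\eta$ of the true variance. Its complement has probability $O(e^{-c\psi^2}\log\psi)=o(1/L)$. On $\mc E$, Steps~1 and~5 can select only a best channel.

If $\mc E$ holds and Step~4 selects a suboptimal $J_0$, then $\check s\geq s_\star+3\eta$ and no best channel is a contender. Fix a best channel $k$. Condition on a history up to the end of Step~3 for which $k\notin\mc A$, $\check s\geq s_\star+3\eta$, and the verification blocks are sent. By~\eqref{eq:super} and $d(u_k\|\check s)\leq d(\smax\|\smin)$,
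\begin{align}
 \nu_kd(u_k\|s_\star)\geq(1-\zeta)\psi\left(1+\frac{d(s_\star+3\eta\|s_\star)}{d(\smax\|\smin)}\right)\geq\psi
\end{align}
for large $M$, because $\zeta\to0$. By~\eqref{eq:chernoff}, the transmitter fails to object with probability at most $e^{-\psi}=1/L$. An objection is missed with probability at most $1/L$. Hence, $\Prob{s_J\neq s_\star}\leq2/L+o(1/L)$.

\subsection{Cost}

In $\Ssel(s_\star)$, the power and the postulated variance of each use are determined by the past. Since $\Tsel$ is bounded, we may replace each score by its conditional mean. Thus, $\Rsel$ is the expected sum of the following charges, each of which is $O(1)$ in absolute value.
\begin{itemize}
\item A use of channel $k$ in Steps~1 to~3 is charged $C_\star-\mu_1(s_\star,s_k)$, which is zero if $k$ is best.
\item A verification use of channel $k$ is charged $C_\star+\frac{P_k-1}{2v_\star}-\mu_{P_k}(u_k,s_k)$.
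\item A flag or fallback use is charged $C_\star$.
\end{itemize}

Condition on reaching Step~2, and let $\mc V$ be the event that all estimates in Steps~2 and~3 are within $\delta$ of the true variances. Its complement has probability $O(e^{-c\psi^{1/4}})$. Since Steps~2 to~5 take $O(\psi^2)$ uses, the complement contributes $o(1)$.

On $\mc V$ and for large $M$, the contenders are exactly the best channels, so Step~3 is free. Moreover, $|\check s-s_\star|\leq\delta$, and each suboptimal $k$ has $s_k-3\delta\leq u_k\leq s_k-\delta$. The verification blocks are therefore sent, with
\begin{align}
 \nu_k=\frac{(1-\zeta)\psi}{d(s_k\|s_\star)}+O(\psi\delta),\qquad P_k=P_k^\star+O(\delta).
\end{align}
By~\eqref{eq:g} and~\eqref{eq:tangent}, each of their uses is charged $g_k+O(\delta)$. By~\eqref{eq:d} and~\eqref{eq:chernoff}, the transmitter objects with probability $O(e^{-c\psi\delta^2})=O(e^{-c\sqrt\psi})$. A silent flag is misread with probability at most $1/L$. Step~5 thus contributes $o(1)$. Step~2 contributes $O(\ell_1)$, and nothing if all channels are best.

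Given that they are reached, Steps~2 to~5 consequently cost
\begin{align}
 (1-\zeta)\rho\psi+O(\psi^{3/4})\label{eq:steps}
\end{align}
at every instance, and $O(1)$ if all channels are best.

In Step~1, only trials on suboptimal channels are charged, and each has expected length $O(1)$. This step therefore costs $O(\log\psi)$ in general and nothing if all channels are best. This proves the lemma for instances that require exploration and for those with equal variances.

Finally, let $s_\star=\smin$. By~\eqref{eq:trial}, each cycle of Step~1 ends the stage with conditional probability at least $\frac12$. The expected number of cycles is at most two, so Step~1 costs $O(1)$. Step~2 is reached with probability at most $1/\psi$, so by~\eqref{eq:steps} the later steps also cost $O(1)$.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:step}}\label{app:step}

\subsection{Part 1}

Reveal whether $W$ is the most likely message. Given that it is not, the input has second moment at most $\overline P/\beta$. The tangent bound $C(P/s)\leq\kappa+\frac P{2v}$ gives
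\begin{align}
 I(W;Y)\leq h(\beta)+\beta\,C\left(\frac{\overline P}{\beta s}\right)\leq h(\beta)+\beta\kappa+\frac{\overline P}{2v}.
\end{align}
Substitute this bound in~\eqref{eq:deficit}.

\subsection{Part 2}

Throughout, $b$ is large in terms of $s$ only. If $\overline P>b$, then $D\geq\kappa+\frac{\overline P}{2v}-C(\overline P/s)\geq\frac b{4v}$, and the claim holds for $c_0\geq4v$. Assume from now on that $\overline P\leq b$. Define
\begin{align}
 f=p\log\frac p{\phi_v}-p+\phi_v\geq0,\qquad\Delta=\sqrt{6sv},\qquad\mc Y=\{y\colon\beta(\pi_y)<e^{-b^3}\}.
\end{align}
Then $\int f=D$. We will prove the pointwise bound
\begin{align}
 (b-1)p(y)\leq\sum_{i=-4}^4f(y+i\Delta),\qquad y\in\mc Y.\label{eq:pointwise}
\end{align}
Integrating it over $\mc Y$ gives $\Prob{Y\in\mc Y}\leq\frac{9D}{b-1}$, as required.

Fix $y\in\mc Y$, and let $m$ maximize $\pi_y$. Write $p=p_1+p_2$ with $p_1(z)=\pi(m)\phi_s(z-x_m)$, so that $\beta(\pi_y)=p_2(y)/p(y)$.

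\subsubsection{The point $y$ is far from the origin}
The messages other than $m$ have total mass at least $\beta\geq1/b$. Conditioned on them, the input has second moment at most $b\overline P\leq b^2$. Jensen's inequality gives $p_2(y)\geq b^{-1}\phi_s(0)e^{-(y^2+b^2)/s}$, while $p(y)\leq\phi_s(0)$. Since $p_2(y)/p(y)<e^{-b^3}$, it follows that $|y|\geq b^{5/4}$.

If $p(y)\geq e^b\phi_v(y)$, then $f(y)\geq(b-1)p(y)$ and~\eqref{eq:pointwise} holds. Assume therefore that $p(y)<e^b\phi_v(y)$, and put $y_i=y-i\Delta\operatorname{sgn}(y)$ for $0\leq i\leq4$.

\subsubsection{The output density departs from $\phi_v$ near $y$}
We claim that $p(y_i)/\phi_v(y_i)\notin[\frac12,2]$ for some $i\in\{1,2,3,4\}$. Suppose not. For a function $q$, let
\begin{align}
 q^{(i)}=e^{3i^2}\frac{q(y_i)}{\phi_v(y_i)},\qquad0\leq i\leq4.
\end{align}
For $q=\phi_s(\cdot-x)$, the coefficient of $i^2$ in $\log q^{(i)}$ is $3-\frac{\Delta^2}{2s}+\frac{\Delta^2}{2v}=0$, so $q^{(i)}$ is a geometric sequence. Thus, $p_1^{(i)}$ is geometric, and $p_2^{(i)}$ is a sum of positive geometric sequences. H\"older's inequality gives
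\begin{align}
 p_2^{(i)}\leq\bigl(p_2^{(0)}\bigr)^{1-i/4}\bigl(p_2^{(4)}\bigr)^{i/4}.
\end{align}
Here $p_2^{(0)}\leq e^{b-b^3}$ and $p_2^{(4)}\leq2e^{48}$, so $p_2^{(i)}\leq\frac14$ for $i=1,2,3$. For these $i$, it follows that $\frac14e^{3i^2}\leq p_1^{(i)}\leq2e^{3i^2}$. The identity $p_1^{(1)}p_1^{(3)}=\bigl(p_1^{(2)}\bigr)^2$ then gives $\frac1{16}e^{30}\leq4e^{24}$, that is, $e^6\leq64$. This contradiction proves the claim.

\subsubsection{Conclusion}
For $x\notin[\frac12,2]$, we have $x\log x-x+1\geq\frac17$. At the index $i$ given by the claim, therefore, $f(y_i)\geq\frac17\phi_v(y_i)$. Since $|y|\geq b^{5/4}\geq4\Delta$, we have $|y_i|\leq|y|-\Delta$, and hence
\begin{align}
 f(y_i)\geq\frac{\phi_v(y)}7\exp\left\{\frac{2\Delta|y|-\Delta^2}{2v}\right\}\geq\frac{p(y)}7\exp\left\{\frac{2\Delta b^{5/4}-\Delta^2}{2v}-b\right\}\geq b\,p(y).
\end{align}
This proves~\eqref{eq:pointwise}.\hfill\IEEEQED

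\end{document}
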